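# Filled Site Persistence in Cluster–Cluster Aggregation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The probability that a site remains covered is studied in one-dimensional diffusion-limited cluster–cluster aggregation with size independent diffusion. It is proved to decay as $t^{-\theta_F+o(1)}$ at every concentration $\phi$. The exponent is a continuous function of $\phi$ and is otherwise independent of the initial condition. At low concentration $\theta_F\sim A/\phi$, where $A=2.562\ldots$ comes from an exactly solved optimization problem. At high concentration $\theta_F=(2/\pi)\epsilon+(8/\pi^2+o(1))\epsilon^2\ln(1/\epsilon)$ with $\epsilon=1-\phi$. It follows that the total site persistence has a critical concentration, below which its exponent is universal.

## I. Introduction

Persistence measures how long a point in a coarsening system keeps its initial state. The probability typically falls as a power of time. The exponent depends on the whole history of the process and is seldom known, the main exception being the one-dimensional Potts model [1].

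Hellén and Alava [2] introduced three such probabilities for diffusion-limited cluster–cluster aggregation (DLCA), in which a cluster of size $s$ has diffusion coefficient $D(s)\sim s^\gamma$. They concern i) a cluster staying unaggregated, ii) a site staying empty and iii) a site staying filled. For the first two they proposed universal decay laws, and the first was examined further in Ref. [3]. For the third, a doubling argument and simulations at $\gamma=0$ indicated a power law with a concentration dependent exponent $\theta_F$. No formula for it was obtained.

Gonos and Bray [4] later described this problem as the survival of a random walker between receding boundaries. They quoted numerical evidence that the filled and empty site exponents agree at half filling, and suggested that the decay might be algebraic only there. Rigorous work on the model has addressed cluster growth [5]. To our knowledge, neither the existence of $\theta_F$ nor its dependence on concentration has been established, even at $\gamma=0$, where the other two probabilities are exactly solvable.

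In this article we establish both for $\gamma=0$ and compute $\theta_F$ at the two ends of the concentration range. The two limits have different mechanisms. At low concentration the covering cluster can stay confined while absorbing distant clusters from alternate sides. At high concentration the site is uncovered by rare, nearly independent gaps, whose mutual repulsion produces a logarithmic correction.

Section II defines the model and states the theorem. Section III collects the known results that are used, proves that the exponent exists, treats low and high concentrations, and ends with the total site persistence. Section IV gives the conclusions.

## II. Model and quantities of interest

Clusters are maximal runs of occupied sites of $\mathbb Z$. Each jumps one step at rate $1/2$ in either direction, and clusters that touch are joined permanently.

An initial condition, random or not, is *homogeneous with concentration* $\phi\in(0,1)$ if the following holds for every $\delta>0$. The probability that the occupied fraction of $[1,n]$ or $[-n,-1]$ differs from $\phi$ by more than $\delta$ decays faster than any power of $n$. The random and periodic initial conditions of Ref. [2] are both homogeneous.

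We assume that the origin is occupied with positive probability, and let $P_F(t)$ be the probability that it is occupied throughout $[0,t]$. Put
$$
\rho=\frac{\phi}{1-\phi},\qquad \epsilon=1-\phi,\qquad 
\kappa=\min_{\lambda>1}\frac{\lambda}{\ln\lambda}\sqrt{\frac{\lambda-1}{\lambda+1}}=1.631\ldots
$$
We call $\rho$ the mass ratio.

**Theorem.** *There is a continuous nonincreasing function $\theta_F:(0,1)\to(0,\infty)$ such that*
$$
P_F(t)=t^{-\theta_F(\phi)+o(1)} \tag{1}
$$
*for every homogeneous initial condition with concentration $\phi$. It satisfies*
$$
\theta_F=\frac{\pi\kappa}{2\phi}+O(\phi^{-1/2})\qquad(\phi\to0), \tag{2}
$$
$$
\theta_F\ge\frac2\pi\,\epsilon\qquad(0<\phi<1), \tag{3}
$$
$$
\theta_F=\frac2\pi\,\epsilon+\Big(\frac8{\pi^2}+o(1)\Big)\epsilon^2\ln\frac1\epsilon\qquad(\phi\to1). \tag{4}
$$

It is convenient to shrink the clusters to points. Label each initial cluster by the signed number $u$ of empty sites between it and the origin, and let $X_u(t)$ be $u$ plus its displacement. The $X_u$ are coalescing random walks. We generate them from independent Poisson arrows, and start massless walkers from the unused labels.

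For $u\ge0$, let $M_+(u)$ count the occupied sites to the right of the origin with label at most $u$. Define $M_-(u)$ likewise on the left. Then $M_\pm(u)/u\to\rho$. The probability of a deviation larger than $\delta$ at some $u\ge n$ decays faster than any power of $n$.

If the walkers that have merged with $X_0$ are those with labels in $[-l,r]$, the cluster of the origin covers $[X_0-M_-(l),\,X_0+M_+(r)]$. The origin is therefore persistent exactly when, at all times and for all $u\ge1$,
$$
X_u>X_0\ \Rightarrow\ X_0\ge-M_+(u-1),\qquad X_{-u}<X_0\ \Rightarrow\ X_0\le M_-(u-1). \tag{5}
$$

For the continuum version, let $W_u$ be coalescing standard Brownian motions started at time $0$ from the points $u\in\mathbb R$. Let $B$ be a further path coalescing with them. The event $\mathcal S(T)$ is that, for all real $u\ge1$ and all times up to $T$ at which $B$ is defined,
$$
W_u>B\ \Rightarrow\ B\ge-\rho u,\qquad W_{-u}<B\ \Rightarrow\ B\le\rho u. \tag{6}
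$$
Let $f(T)$ be its probability for $B=W_0$. Let $g(T)$ be the supremum of its probability over starting points $(y,s)$ of $B$ with $|y|\le\frac12$ and $0\le s\le1$.

Conditions stated for positive labels are always imposed on their mirror images too. The letters $c,C$ denote positive constants.

## III. Persistence probabilities

### A. Known exact results

We use the following standard facts.

**(a)** Finitely many diffusively rescaled coalescing walks converge, together with their meeting times, to coalescing Brownian motions when their space–time starting points converge [6]. An event defined by strict inequalities on finitely many paths thus has asymptotically at least its Brownian probability. A lower bound valid on a compact set of starting points transfers uniformly, by taking subsequences.

**(b)** Groups of paths that are stopped on leaving disjoint space–time regions are independent. On the lattice they use disjoint sets of arrows, and the limit inherits this property.

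**(c)** For $-d<u<v$, the exit law of planar Brownian motion from a wedge of angle $\pi/4$ gives
$$
P(W_u\text{ reaches }-d\text{ before meeting }W_v)=\frac4\pi\arctan\frac{v-u}{u+v+2d}. \tag{7}
$$
The two paths are still distinct at time $t$ with probability at most $C(v-u)/\sqrt t$.

**(d)** By duality, the discontinuities of $u\mapsto W_u(t)$ have the law of the positions at time $t$ of coalescing Brownian motions started everywhere. The explicit two-point density of this process [7] is at most $C|x-y|\,t^{-3/2}$.

**(e)** A Brownian motion stays for time $s$ in an interval of length $L$ with probability at most $2e^{-\pi^2s/2L^2}$. If it starts at distance at least $cL$ from the ends and $s\ge cL^2$, it stays inside and finishes in the middle third with probability at least $c'e^{-\pi^2s/2L^2}$.

### B. Dependence on initial conditions

Fix $\rho$, and let $\theta_-\le\theta_+$ be the lower and upper limits of $-\ln g(T)/\ln T$. We bound $P_F$ by cutting space–time into nested boxes. Joining the boxes at well-behaved scales is in the spirit of Lawler's separation lemmas [8].

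**Lemma 1.** *If $0<\alpha<\theta_+$, there is $\delta>0$ such that $P_F(t)\le t^{-\alpha}$ for large $t$, for every homogeneous initial condition with mass ratio below $\rho+\delta$.*

*Proof.* Take $\alpha<\alpha'<\theta_+$ and a large $T$ with $g(T)\le T^{-\alpha'}$. Put
$$
K=\ln T,\qquad \Lambda=K\sqrt T,\qquad R(a)=[-a/2,a/2]\times[0,a^2/K^2].
$$
Start $B$ anywhere on the top of $R(1)$. A *witness* is a violation of (6) that occurs while the two paths involved have stayed inside $R(\Lambda)$ and outside $R(1)$.

Except with probability $O(e^{-cK^2})$, the following hold up to time $T$:

- $W_{\pm1}$ avoid $R(1)$;
- $|B|<\min(\rho,1)\Lambda/4$;
- $W_{\pm\Lambda/4}$ stay inside $R(\Lambda)$.

Since paths do not cross, every violation is then a witness. Hence there is no witness with probability at most $2T^{-\alpha'}$.

Having a witness is a union of events defined by strict inequalities, which survive a small increase of $\rho$. By (a), there is $\delta>0$ with the following property for all large $a$. For any starting point on the top of $R(a)$, the lattice system has no witness in $R(\Lambda a)\setminus R(a)$, with $\rho+\delta$ in place of $\rho$, with probability at most $h=3T^{-\alpha'}$. If $M_\pm(u)\le(\rho+\delta)u$ for $u\ge a$, such a witness violates (5).

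Let $a_m=a_0\Lambda^m$, and let $\mathcal F_m$ be generated by the arrows in $R(a_m)$. Let $G_m$ be the event that the walkers from $\pm a_m/4$ move less than $a_m/8$ up to the top of $R(a_m)$. It is independent of $\mathcal F_{m-1}$, and $P(G_m^c)\le h^2$ if $T$ and $a_0$ are large. On $G_m$ the walker $X_0$ leaves $R(a_m)$ through the top, at an $\mathcal F_m$-measurable point.

Persistence requires, for each $m$, that either $G_m$ fails or the next annulus has no witness. Let $J_m$ indicate that this holds for all indices below $m$, and put $Z_m=J_m(1+h^{-1}\mathbf 1_{G_m^c})$. The conditional expectation $E[Z_{m+1}\mid\mathcal F_m]$ is at most $2hJ_m$ on $G_m$ and at most $(1+h)J_m$ on $G_m^c$. In both cases it is at most $2hZ_m$. Thus $EJ_n\le2(2h)^n$.

Take $a_0=t^\eta$ and $n=\lfloor(\frac12-\eta)\ln t/\ln\Lambda\rfloor$. The bound on $M_\pm$ fails with probability smaller than any power of $t$. The resulting exponent is
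$$
(1-2\eta)\,\frac{\alpha'\ln T-\ln6}{2\ln\Lambda},
$$
which exceeds $\alpha$ for small $\eta$ and large $T$. ∎

**Lemma 2.** *If $\alpha>\theta_-$, there is $\delta>0$ such that $P_F(t)\ge ct^{-\alpha}$ for $t\ge1$, for every homogeneous initial condition with mass ratio above $\rho-\delta$. The constant $c$ may depend on the initial condition.*

*Proof.* Put $b=\min(\rho,1)/4$ and $R'(a)=[-2a,2a]\times[0,a^2]$. Start $B$ at $(y,1)$ with $|y|\le b$. For $2<u_0<\Lambda$, a *block* is the event that the following hold up to time $\Lambda^2$:

- **(B1)** $W_{\pm u_0}$ avoid $R'(1)$, the paths $W_{\pm\Lambda}$ stay inside $R'(\Lambda)$ and merge with $B$, and $|B|<b\Lambda$.
- **(B2)** $|B|<2b$ until $B$ has merged with both $W_{\pm u_0}$.
- **(B3)** Condition (6) holds for $u_0\le u\le\Lambda$.

We first construct a block of probability at least $3\Lambda^{-2\alpha}$, uniformly in $y$.

*Regular scales.* Take $\theta_-<\alpha'<\alpha$, a large $T$, and a starting point of $B$ for which $P(\mathcal S(T))\ge T^{-\alpha'}$. For small $\zeta$, call a scale $a$ *regular* if:

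- **(R1)** $W_{\pm a}$ and $W_{\pm ba/2}$ move less than $ba/4$ up to time $\zeta a^2$;
- **(R2)** $W_{(1-\zeta)a}$ has merged with $W_a$ by that time;
- **(R3)** $W_{\pm a}$ move less than $\zeta a/2$ up to time $\zeta^3a^2$;
- **(R4)** $B(\zeta a^2)$ is farther than $\zeta a$ from both the maximum and the minimum of $B$ on $[\zeta a^2/2,\zeta a^2]$.

These hold together with probability $1-\omega$, where $\omega\to0$ as $\zeta\to0$.

Consider the scales $a=(6/b)^j$. The events that (R1)–(R3) all hold are independent for different $j$, by (b). The events (R4) are also independent of each other, since they involve disjoint increments. Hence none of $J$ given scales is regular with probability at most $2^{J+1}\omega^{J/2}$.

Fix a small $\eta$. Each of the windows $[T^\eta,T^{2\eta}]$ and $[T^{1/2-\eta},T^{1/2}]$ contains of order $\eta\ln T$ scales. Choose $\zeta$, independently of $T$, so that the preceding bound is $o(T^{-\alpha'})$. There are then deterministic scales $a$ and $a'$, one in each window, such that
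$$
P\big(\mathcal S(\zeta a'^2),\ a\text{ and }a'\text{ regular}\big)\ge cT^{-\alpha'}/\ln^2T. \tag{8}
$$
From here on constants may depend on $\zeta$ and $\rho$, but not on $T$.

*The end of the block.* On the event (8), $|B|\le3ba'/4$ up to time $t'=\zeta a'^2$. With conditional probability at least $c$, the following happens next. During $[t',2t']$, the path $B$ stays within $\zeta a'$ of $B(t')$, and $W_{\pm a'}$ merge with it inside $R'(a')$. Afterwards $|B|<ba'$ until time $a'^2$.

By (R4), $B$ reaches no new extreme before these mergers. Condition (6) therefore remains true for all $1\le u\le a'$.

*The beginning of the block.* Rescale so that $\zeta a^2=2$. Let $u_0=(1-\zeta)a$, and let $\Lambda\ge T^{1/2-3\eta}$ be the rescaled value of $a'$. Call the paths with $a\le|u|\le\Lambda$ *outer*.

By (R1), up to time $2$ the path $B$ stays in $[-ba,ba]$ and touches no outer path. By (R2) and (6), $B\ge-\rho u_0$ until it merges with $W_a$.

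Let $E$ be the event that, during $[2,\Lambda^2]$, this last condition holds, (6) holds for the outer paths, and $B$ and $W_{\pm\Lambda}$ behave as in (B1). Let $O$ be the event that $W_{\pm a}$ satisfy (R1) and (R3), and that $W_{\pm\Lambda}$ stay inside $R'(\Lambda)$ up to time $2$.

Given the outer paths, $B$ is a free Brownian motion until it touches one of them. By the Markov property and the bound on the Gaussian density, the probability of the event constructed so far is at most
$$
I=E\Big[\mathbf 1_O\int_{-ba}^{ba}P\big(E\mid\text{outer paths up to time }2,\ B(2)=x\big)\,dx\Big].
$$

Now discard $B$ and start a new one from $(y,1)$. Given outer paths in $O$, prescribe the following motion.

1. The paths $W_{\pm u_0}$ retreat to near $\pm a/2$ by time $\zeta^3a^2$, staying in $3<|x|<(1-\zeta/2)a$.
2. They remain in $3<|x|<3a/4$ until time $1$.
3. They merge with $B$ by time $3/2$, staying in $|x|<3a/4$, while $|B|<2b$.
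4. The merged path stays in $|x|<2ba$ until time $2$.

No outer path is touched. So, on this event, $B(2)$ has a density at least $c$ on $[-ba,ba]$, whatever the outer paths in $O$ are. Together with $E$ this gives a block, because the labels in $[u_0,a]$ are protected by $B\ge-\rho u_0$. Hence
$$
P(\text{block})\ge cI\ge cT^{-\alpha'}/\ln^2T\ge3\Lambda^{-2\alpha}
$$
for small $\eta$ and large $T$.

*Passage to the lattice.* Keep this block fixed, and divide $[u_0,\Lambda]$ by points $v_i$ with spacing $\Delta<\rho/2$. Replace (B3) by the requirement that each $W_{v_{i-1}}$ meets $W_{v_i}$ before reaching $-(\rho-\Delta)v_{i-1}$.

On the original block, $W_{v_{i-1}}\ge-\rho v_i$ until that meeting. The two levels differ by $O(\Delta)$, so by (7) the replacement loses probability $O(\Delta^2)$ for each $i$, and $O(\Delta)$ in all. For small $\Delta$ the new event has probability at least $2\Lambda^{-2\alpha}$. It is defined by strict inequalities on finitely many paths.

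By (a), its lattice version at any large scale $a$ has probability at least $\Lambda^{-2\alpha}$. It uses only arrows in $R'(\Lambda a)\setminus R'(a)$.

Suppose that at time $a^2$ the walkers $\pm a$ have merged with $X_0$ and $|X_0|\le ba$. Suppose also that $M_\pm(u)\ge(\rho-\Delta)u$ for $u\ge a$. The block then enforces (5) until time $(\Lambda a)^2$, and reproduces the same state at scale $\Lambda a$.

Take $\delta=\Delta$. At a large fixed scale, the bound on $M_\pm$ and the required state have positive probability, since $X_0$ may stay at rest while the two walkers move to it. Iterating the block proves the lemma. ∎

The two lemmas give $\theta_+\le\theta_-$. The common value is the exponent in (1), for every homogeneous initial condition. The same proofs apply to the Brownian system, so that
$$
f(T)=T^{-\theta_F+o(1)}. \tag{9}
$$
The event (6) grows with $\rho$, so $\theta_F$ is nonincreasing. It is finite by Sec. III C and monotonicity, and positive by (3). Since both lemmas hold on a neighborhood of $\rho$, it is continuous.

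### C. Low concentrations

For small $\rho$, the path $B$ is confined to an interval that is narrow compared with the range of labels it has absorbed. Widening the interval requires a distant path to arrive early. Balancing these costs resembles the Lifshitz tail argument used for cluster persistence in Ref. [3]. Here the balance must be optimized over all sequences of arrivals.

Write $\xi=\sqrt{(\lambda-1)/(\lambda+1)}$, so that $\lambda=(1+\xi^2)/(1-\xi^2)$ and $\kappa=\min\lambda\xi/\ln\lambda$. With $s=\ln\lambda$, the logarithmic derivative of this ratio has the sign of
$$
s+\frac{s}{2\sinh s}-1.
$$
This expression is strictly increasing, negative at $\lambda=5/3$ and positive at $\lambda=1.7$. The minimizer $\lambda_*=1.685\ldots$ is therefore unique, and
$$
\tfrac12<\xi_*<0.51,\qquad \kappa\le\frac{5/6}{\ln(5/3)}<1.632. \tag{10}
$$

**An alternating strategy.** In this paragraph take $\lambda=\lambda_*$ and $\xi=\xi_*$. Let $x_k=\lambda^k$ be a label on the right for even $k$ and on the left for odd $k$. For $k\ge1$ put $t_k=\rho\lambda^{2k-1}/(\pi\xi)$, and put $t_0=0$. Once $x_k$ and $x_{k-1}$ have been absorbed, (6) allows $B$ an interval $I_k$ of length $\rho(x_k+x_{k-1})$. The interval $I_0$ is allowed from the start.

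Construct $B$ and the paths with $k\ge1$ from independent Brownian motions. Each path follows its own motion until it meets the next one toward the origin. Require that:

- $B$ stays in $I_k$ during $[t_k,t_{k+1}]$ and finishes in its middle third;
- the $k$th motion is beyond $\rho x_k$, on the opposite side of the origin, at time $t_k$.

By induction the $k$th path has merged with $B$ by time $t_k$, so (6) holds. By (e) and the Gaussian tail, the negative logarithm of the probability of each step $k\ge1$ is at most
$$
\frac{(1+\rho)^2x_k^2}{2t_k}+\frac{\pi^2(t_{k+1}-t_k)}{2\rho^2(x_k+x_{k-1})^2}+C\ln\frac1\rho=\frac{\pi\lambda\xi}{\rho}+O\Big(\ln\frac1\rho\Big).
$$
Each step increases $\ln t$ by $2\ln\lambda$. Hence
$$
\theta_F\le\frac{\pi\kappa}{2\rho}+O\Big(\ln\frac1\rho\Big). \tag{11}
$$

The following inequality will show that no other sequence of arrivals does better.

**Lemma 3.** *Let $V(q)=(q-\frac12)^2/\xi_*$. For $0\le q\le1$ and $\lambda\ge1$,*
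$$
\Phi(q,\lambda):=\Big(1-\frac q\lambda\Big)\sqrt{\lambda^2-1}-\kappa\ln\lambda+V(q)-V(q/\lambda)\ge0. \tag{12}
$$

*Proof.* Completing the square in $q$ gives
$$
\Phi=\Psi(\xi)+\frac1{\xi_*}\Big(\frac{2\xi q}{1+\xi^2}-\frac{\xi+\xi_*}2\Big)^2,\qquad
\Psi(\xi)=\lambda\xi-\kappa\ln\lambda-\frac{(\xi-\xi_*)^2}{4\xi_*}.
$$

Suppose $\xi\le1/6$. Then $3\xi<\xi_*$, so $\Phi$ is nonincreasing in $q$ on $[0,1]$. Also $\lambda\le37/35$, and (10) gives
$$
\Phi(1,\lambda)\ge(\lambda-1)\Big(\frac1{\xi_*\lambda^2}-\kappa\Big)\ge0.
$$

For $\xi\ge1/6$ it suffices to show that $\Psi\ge0$. By the definition of $\kappa$, $\Psi(\xi_*)=\Psi'(\xi_*)=0$. Furthermore,
$$
\frac{(1-\xi^2)^2}{4}\,\Psi''=\frac{\xi(3+\xi^2)}{1-\xi^2}-\kappa\,\frac{1+3\xi^4}{(1+\xi^2)^2}-\frac{(1-\xi^2)^2}{8\xi_*}.
$$
The first term has derivative at least $3$. The fraction multiplying $\kappa$ has derivative $4\xi(3\xi^2-1)/(1+\xi^2)^3\le1$. The last term, with its sign, is increasing. The right side is therefore increasing, and by (10) it is positive at $\xi=1/2$.

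So $\Psi$ is concave and then convex, with its inflection point below $\xi_*$. It is nonnegative on the convex part. On the concave part it is nonnegative for $\xi\ge1/6$, because
$$
\Psi(1/6)\ge\frac{37}{210}-1.632\cdot\frac2{35}-\frac{(0.51-1/6)^2}{2}>0.\qquad∎
$$

**Arbitrary histories.** Put $\delta=\sqrt\rho$ and $\rho'=\rho(1+\delta)$. Let $r_t$ be the largest grid label $(1+\delta)^j$, $j\ge0$, that has merged with $B$ by time $t$, or $1$ if there is none. Define $l_t$ likewise on the left. On $\mathcal S(T)$ we have $-\rho'r_t\le B\le\rho'l_t$.

A *history* lists the sides and the new values $x_1,\dots,x_n$ of the successive jumps of $r_t$ and $l_t$ up to time $T$. Let $t_k$ be the jump times. Let $w_k$ be the value of $r+l$ after jump $k$, with $w_0=2$. The corresponding nested intervals $I_k$ have lengths $\rho'w_k$. Put $\mu_k=\pi^2/(2\rho'^2w_k^2)$.

Fix a history, and construct $B$ and the listed paths from independent motions as above. If the history occurs, the listed paths on each side reach $B$ at distinct times. Each therefore follows its own motion until $t_k$.

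Let $\tau_k$ be the time at which the $k$th motion has first moved a distance $d_k=(x_k-\rho'w_{k-1})_+$ toward the origin. Then $\bar\tau_k:=\max_{j\le k}\tau_j\le t_k$. With $\bar\tau_0=0$, it follows that $B$ stays in $I_{k-1}$ during $[\bar\tau_{k-1},\bar\tau_k]$ and in $I_n$ during $[\bar\tau_n,T]$.

The $\tau_k$ are independent of each other and of $B$. Given these times, (e) bounds the probability of this confinement by
$$
2^{n+1}\exp\Big(-\mu_nT-\sum_k(\mu_{k-1}-\mu_k)\bar\tau_k\Big).
$$
Use $\bar\tau_k\ge\tau_k$ and $Ee^{-\nu\tau_k}=e^{-d_k\sqrt{2\nu}}$. The probability that the history and $\mathcal S(T)$ both occur is then at most
$$
2(2e^\pi)^n\exp\Big(-\mu_nT-\frac\pi{\rho'}\sum_kx_k\sqrt{w_{k-1}^{-2}-w_k^{-2}}\Big). \tag{13}
$$

Let $\lambda_k=w_k/w_{k-1}$, and let $q_k$ be the share of $w_{k-1}$ belonging to the side that does not jump. The $k$th term of the sum equals $(1-q_k/\lambda_k)\sqrt{\lambda_k^2-1}$. After the jump that side has share $q_k/\lambda_k$.

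Since $V(q)=V(1-q)$, the $V$ terms in (12) telescope, whichever sides jump. The initial value is $V(\frac12)=0$ and the final value is nonnegative. The sum in (13) is thus at least $\kappa\ln(w_n/2)$.

There are at most $3^N$ histories whose two final grid indices add up to $N$. For these, $n\le N\le4\delta^{-1}\ln(w_n/2)$. Consequently, with $\beta=\pi\kappa/\rho'-C/\delta$, which is positive for small $\rho$,
$$
f(T)\le\sum_{N\ge0}2^{1-N}\sup_{w\ge2}\,(w/2)^{-\beta}e^{-\pi^2T/(2\rho'^2w^2)}\le C_\rho T^{-\beta/2}.
$$
Thus $\theta_F\ge\pi\kappa/(2\rho)-O(\rho^{-1/2})$. Together with (11) this proves (2).

### D. High concentrations

Let $u_j=e^{j\Delta}$ for $j\ge0$. Consider the pairs $(W_{u_j},W_{u_{j+1}})$ and their mirror images. A pair fails *weakly* if $W_{u_j}$ reaches $-\rho u_j$ before the pair meets. It fails *strongly* if $W_{u_j}$ passes $-\rho u_{j+1}$ before the pair meets.

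A strong failure violates (6), since $B\le W_{u_j}$. By (7), either kind of failure has a probability independent of $j$, of the form
$$
p=\frac2\pi\,\epsilon\Delta\,[1+O(\Delta)]. \tag{14}
$$

Negative correlation is a familiar feature of coalescing walks [9]. The version needed here follows from Itô's formula.

**Lemma 4.** *Let $F_i$ be failure events of finitely many distinct pairs, possibly required to occur before a fixed time. Then*
$$
P\Big(\bigcap F_i\Big)\le\prod P(F_i),\qquad P\Big(\bigcap F_i^c\Big)\le\prod P(F_i^c).
$$

*Proof.* The conditional probability of $F_i$ given the past is a bounded continuous martingale $Y_i$. Until the outcome is decided, it is a smooth function of time and of the two positions of the pair.

Enlarging the interval between these positions can only favor failure, because paths do not cross. So $Y_i$ is nonincreasing in the left position and nondecreasing in the right one.

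Two undecided pairs can share a path only as the right member of one and the left member of the other. Distinct paths have zero covariation. Hence $d\langle Y_i,Y_j\rangle\le0$ for $i\ne j$, and both $\prod Y_i$ and $\prod(1-Y_i)$ are supermartingales. ∎

Apply the lemma to strong failures before time $T$, for the pairs with $u_j\le T^{1/2-\eta}$. There are $(1-2\eta+o(1))\Delta^{-1}\ln T$ such pairs, counting both sides. By (c), each fails in time with probability $p-O(T^{-\eta})$. Hence $\theta_F\ge(1-2\eta)p/\Delta$. Letting $\eta,\Delta\to0$ proves (3).

**Localization.** To prove (4), take
$$
\Delta=\epsilon,\qquad K=\epsilon^{-10},\qquad \ell=\ln(1/\epsilon),\qquad Q(d)=[-d,d]\times[0,d^2].
$$
By (c) and the Gaussian tail, pair $j$ leaves the annulus $Q(Ku_j)\setminus Q(u_j/K)$ before meeting with probability $O(\epsilon^{10})$.

Let $E_j$ be the strong failure with this exceptional event removed, or the weak failure with it added. The calculation below is the same for both choices, and $F_j$ denotes the unmodified event.

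Call two pairs neighbors if their annuli intersect. By (b), sets of pairs with no neighbors between them are independent. Each pair has at most $D=O(\ell/\Delta)$ neighbors, and $\chi:=Dp=O(\epsilon\ell)$ is small. By Lemma 4, two or three distinct events $E_i$ occur together with probability $O(p^2)$ or $O(p^3)$, respectively.

For a set $S$ of pairs, let $P_S$ denote probability conditioned on no $E_i$ with $i\in S$ occurring. The induction in the proof of the Lovász local lemma [10] gives
$$
P_S(A)\le(1+O(\chi))P(A) \tag{15}
$$
whenever $A$ is independent of the family of all but $O(D)$ of the $E_i$.

Let $A$ be an intersection of $k\le2$ events $E_j$ with indices outside $S$. Split $S$ into their neighbors $S_1$ and the rest $S_2$. Then
$$
P_S(A)\ge P(A)-\sum_{i\in S_1}P_{S_2}(A\cap E_i),
$$
and so $P_S(A)=P(A)+O(\chi p^k)$.

Now order the pairs by distance from the origin. Let $S$ consist of those preceding $j$, and split it according to the neighbors of $j$. Inclusion–exclusion in the numerator and denominator gives
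$$
P_S(E_j)=\frac{P_{S_2}\big(E_j\cap\bigcap_{i\in S_1}E_i^c\big)}{P_{S_2}\big(\bigcap_{i\in S_1}E_i^c\big)}
=p+\sum_{i\in S_1}\big[p^2-P(F_i\cap F_j)\big]+O(p\chi^2). \tag{16}
$$

**Pair correlations.** Let pairs $i$ and $j$ have labels of modulus $u\le v$, on either side of the origin, and fix $\eta>0$.

First suppose $v/u\ge\epsilon^{-1-\eta}$, and put $d=u\epsilon^{-1-\eta/2}$. Pair $i$ leaves $Q(d)$ before meeting with probability $O(\Delta u/d)=o(p)$. Pair $j$ enters $Q(d)$ with probability $O(e^{-c\epsilon^{-\eta}})$. By (b) and Lemma 4,
$$
P(F_i\cap F_j)=(1-o(1))p^2.
$$

Next suppose $v/u\le\epsilon^{-1+\eta}$. Put $t_1=(u/\epsilon\ell)^2$ and $t_2=2(v/\epsilon\ell)^2$. The two failures require displacements of at least $u/\epsilon$ and $v/\epsilon$. Outside an event of probability $O(e^{-c\ell^2})$, they therefore imply that:

- neither pair has met by $t_1$;
- pair $j$ has width at most $\ell\sqrt{t_1}$ at time $t_1$;
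- pair $j$ has not met by $t_2$.

By (d), the first event has probability at most $C\Delta^2uv^2t_1^{-3/2}$. Given the past and the second event, the third has probability at most $C\ell\sqrt{t_1/t_2}$. Hence
$$
P(F_i\cap F_j)\le Cp^2\ell^4\epsilon\,v/u+O(e^{-c\ell^2})=o(p^2).
$$

In the intermediate range, Lemma 4 places each term of the sum in (16) between $0$ and $p^2$. There are $2/\Delta$ pairs per unit of $\ln u$. Since $\eta$ is arbitrary, the sum equals $(2+o(1))p^2\ell/\Delta$, apart from a number of initial values of $j$ that does not depend on $T$.

Multiply the conditional probabilities $1-P_S(E_j)$ over the pairs with labels up to $T^{1/2+o(1)}$. The probability that none of their events occurs is $T^{-\vartheta+o(1)}$, where the exponent obeys
$$
\vartheta=\frac p\Delta+(2+o(1))\Big(\frac p\Delta\Big)^2\ell+O(\epsilon^3\ell^2)=\frac2\pi\epsilon+\Big(\frac8{\pi^2}+o(1)\Big)\epsilon^2\ell. \tag{17}
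$$

**Comparison with $f$.** The event $\mathcal S(T)$ excludes every strong $E_j$ with $Ku_j\le\sqrt T$. This gives the lower bound on $\theta_F$ in (4).

Conversely, put $U=\sqrt T\ln T$. The event $\mathcal S(T)$ follows from three conditions:

1. no weak $E_j$ with $u_j\le U$ occurs;
2. $B$ and $W_{\pm1}$ all merge before any of them leaves $Q(\rho)$;
3. $|B|\le\rho U$ up to time $T$.

Indeed, condition 2 protects $B$ until it has absorbed $\pm1$. After that, if $u_j$ is the largest absorbed grid label, condition 1 or 3 gives $B\ge-\rho u_j$.

Condition 2 fails with probability $O(\epsilon)$, and it involves only $O(D)$ annuli. By (15), its conditional probability given condition 1 is at least $1/2$. Condition 3 fails with probability smaller than any power of $T$. So (17) also bounds $\theta_F$ from above. This proves (4) and completes the proof of the theorem.

### E. Site persistence

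Suppose that the origin can initially be either empty or filled. It keeps its state with probability $P_E(t)+P_F(t)$, where $P_E$ is the empty site persistence. An empty site survives when two independent cluster edges both avoid it, so $P_E(t)$ is of order $t^{-1}$ [2]. The site persistence exponent is therefore
$$
\theta_S(\phi)=\min\{1,\theta_F(\phi)\}.
$$
By the theorem, $\phi_c=\max\{\phi:\theta_F(\phi)\ge1\}$ lies strictly between $0$ and $1$. For $\phi\le\phi_c$ the exponent $\theta_S$ is exactly $1$. For $\phi>\phi_c$ it is smaller than $1$, and it falls continuously to $0$. The nonuniversality of site persistence reported in Ref. [2] thus sets in only above a critical concentration.

## IV. Conclusions

For size independent diffusion, the filled site persistence has a decay exponent at every concentration. This exponent depends on the initial state only through $\phi$, and it takes every positive value. The stretched exponential decays found in Ref. [2] by neglecting collisions are therefore transients, as that work anticipated.

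At low concentration $\phi\,\theta_F\to\pi\kappa/2=2.562\ldots$. This limit is attained by absorbing clusters from alternate sides, at distances growing by the factor $\lambda_*=1.685\ldots$.

At high concentration the leading term $2(1-\phi)/\pi$ agrees with the Potts exponent of Ref. [1] at $q=1/\phi$. That exponent is analytic at $q=1$, whereas $\theta_F$ has a logarithmic second term. The logarithm arises because gaps whose labels differ by a factor much smaller than $1/(1-\phi)$ seldom both survive long enough to reach the site.

We have not obtained a closed formula at intermediate concentrations or the value of $\phi_c$. The numerical evidence quoted in Ref. [4] would place $\phi_c$ near $1/2$. The case $\gamma\ne0$ also remains open for the filled site persistence, since the motion of a gap then depends on the masses of its neighbors.

## References

[1] B. Derrida, V. Hakim and V. Pasquier, Phys. Rev. Lett. **75**, 751 (1995).

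[2] E. K. O. Hellén and M. J. Alava, *Persistence in cluster–cluster aggregation*, arXiv:cond-mat/0111367.

[3] E. K. O. Hellén, P. E. Salmi and M. J. Alava, Phys. Rev. E **66**, 051108 (2002).

[4] P. Gonos and A. J. Bray, *Persistence in systems with conserved order parameter*, arXiv:cond-mat/0410031.

[5] N. Berger, E. B. Procaccia and D. Sharon, arXiv:2507.03552; N. Berger, E. B. Procaccia, D. Schmid and D. Sharon, arXiv:2608.05105.

[6] R. Arratia, Ph.D. thesis, University of Wisconsin (1979); L. R. G. Fontes, M. Isopi, C. M. Newman and K. Ravishankar, Ann. Probab. **32**, 2857 (2004).

[7] D. ben-Avraham, Phys. Rev. Lett. **81**, 4756 (1998); R. Tribe and O. Zaboronski, Electron. J. Probab. **16**, 2080 (2011).

[8] G. F. Lawler, *Hausdorff dimension of cut points for Brownian motion*, Electron. J. Probab. **1**, no. 2 (1996).

[9] R. Arratia, Ann. Probab. **9**, 909 (1981); J. van den Berg and H. Kesten, Ann. Probab. **28**, 303 (2000).

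[10] N. Alon and J. H. Spencer, *The Probabilistic Method* (Wiley), Chap. 5.
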